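# Fully-connected networks provably learn convolutions from non-Gaussian data

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations show that fully-connected networks trained on translation-invariant, non-Gaussian inputs develop receptive fields that are localised, share one shape and tile the input. Existing theory describes a single neuron through approximate equations, and does not establish any of these properties. Here we prove all three for one-dimensional inputs. Under an explicit inequality between two kurtoses, every stable point of the hinge loss is localised, uniformly in the input size, and gradient flow reaches such a point almost surely. Gaussian inputs with the same covariance yield flat weights. For weakly non-Gaussian inputs, all neurons converge to approximate copies of one hyperbolic-secant filter, whose width we compute, at independent and uniform positions. Global minimisers of the squared loss have the same structure, although their neurons interact. We also show that the kurtosis of single pixels does not decide localisation, and that two-dimensional inputs must exceed a threshold of non-Gaussianity. These results explain learnt convolutions as the outcome of a modulational instability of extended weights.

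## Introduction

Neurons in early sensory areas respond to small regions of their input, and similar neurons cover the whole sensory space [1]. Sparse coding and independent component analysis recover such receptive fields from natural images [2, 3]. Convolutional networks have them by design, while fully-connected networks usually acquire them only with special regularisation [4].

Ingrosso and Goldt [5] found a supervised task on which a fully-connected network develops the three properties of a convolution unaided: localisation, weight sharing and tiling. The effect disappears when the inputs are replaced by Gaussians with the same covariance. They integrated a truncated equation for one neuron numerically and related its solutions to the fourth-order cumulant of the inputs. They left the analysis of many neurons open. Harsh et al. [6] had observed similar patterns in Boltzmann machines and attributed them to a Turing instability.

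The closest subsequent theory is due to Lufkin, Saxe and Grant [7]. They derived an early-time equation for one ReLU neuron under assumptions on conditional moments. Supported by simulations, they claimed that the excess kurtosis of a single pixel controls localisation. Other work has determined how many samples are needed to find planted non-Gaussian directions [8–10]. Infinitely wide networks are known to inherit the symmetries of their data [11, 12], but this says nothing about the shape of a neuron. To our knowledge, it has not been proved that training on the task of [5] ends in localised weights, even for one neuron, and the learnt filter has not been computed.

Here we give such a proof for networks of any width, without truncating the activation function. We identify the statistic that drives localisation, and obtain the shared filter in closed form when the inputs are weakly non-Gaussian.

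## Results

### Gradient flow localises every receptive field

We use the task behind the reduced model of [5]. Inputs live on a ring of $D$ pixels and follow the non-linear Gaussian process (NLGP)

$$x_i=\psi(z_i),\qquad \psi(z)=\operatorname{erf}(gz/\sqrt2)/Z(g),$$

where $g$ is the gain and $Z(g)$ sets the variance to one. The labels $y=\pm1$ are equally likely. In class $+$, the Gaussian field $z$ has covariance $R(i-j)$, the periodisation of $e^{-n^2/\xi^2}$ normalised to $R(0)=1$. In class $-$, it is white.

Our proofs cover a larger family of inputs, each with a *strength of non-Gaussianity* $\theta\in(0,1]$ (*Methods*). One may take $\theta=1$ for any fixed data model, and $\theta=g^2$ for the NLGP with $g\le1$.

Let $\Sigma$ be the covariance of $x$ in class $+$. Define

$$\chi=\sum_j\Sigma_{0j},\qquad \kappa_\pm=\sum_{j,k,l}\operatorname{cum}_\pm(x_0,x_j,x_k,x_l),\qquad \gamma_+=\frac{\kappa_+}{\chi^2},\qquad\gamma_-=\kappa_- .$$

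Thus $\gamma_\pm$ is $D$ times the excess kurtosis of the *summed* input $\sum_ix_i$. The number $\gamma_-$ is also the excess kurtosis of one pixel, in either class.

The network is

$$\phi(x)=\frac1K\sum_{k=1}^K\sigma(w_k\cdot x+b),\qquad \sigma(h)=\operatorname{erf}(h/\sqrt2),$$

with a fixed bias $b\in(-\sqrt3,0)$. This includes the value $b=-1$ used in [5]. We add a weight decay $\frac{\lambda}{2K}\sum_k\|w_k\|^2$ to the population loss, and start from independent $\mathcal N(0,1/D)$ weights.

We first consider the hinge loss. Since $|\phi|<1$, it coincides with the correlation loss $1-y\phi$ (cf. [10]), and the objective is exactly $1+\frac1K\sum_kV(w_k)$, where

$$V(w)=r_-\,\mathbb E_-f(w\cdot x)-r_+\,\mathbb E_+f(w\cdot x)+\frac\lambda2\|w\|^2 . \tag{1}$$

Here $f(h)=\Phi(h+b)$, $\Phi$ is the Gaussian distribution function, and $r_\pm=1$. The squared loss will lead to other values of $r_\pm$. All our statements about $V$ hold uniformly for $0\le r_-\le1\le r_+\le2$.

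For a standard Gaussian $N$, put $s(q)=\mathbb Ef(\sqrt qN)=\Phi(b/\sqrt{1+q})$. We use two conditions, with a fixed $c_0>0$:

$$0<\lambda\le 2(\chi-1)s'(0)-c_0, \tag{A}$$

$$\gamma_+\le\min(\gamma_-,0)-c_0\theta . \tag{K}$$

Condition (A) makes $w=0$ unstable. Condition (K) asks the summed input to have negative excess kurtosis in the correlated class, and lower kurtosis than in the white class. For the NLGP, we prove (K) for every $\xi$ at small gain, with $\theta=g^2$, and for every $g\ge1$ at small $\xi$ (*Supporting Information*).

Call $w$ *$\delta$-stable* if $\|\nabla V(w)\|\le\delta$ and $\nabla^2V(w)\succeq-\delta\,\mathrm{Id}$. As in [5, 7], we measure localisation by the inverse participation ratio $\mathrm{IPR}(w)=\sum_iw_i^4/\|w\|^4$.

**Theorem 1.** *Assume (A) and (K). There is $c>0$, independent of $D$, $K$ and $\theta$, such that every $(c\theta/D)$-stable point has*

$$\mathrm{IPR}(w)\ge c\theta .$$

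*Gradient flow on the hinge loss converges almost surely, and every neuron of the limit satisfies this bound. If each class is replaced by the Gaussian with the same covariance, every neuron converges almost surely to a non-zero constant vector, with $\mathrm{IPR}=1/D$.*

For fixed data, the IPR therefore stays of order one however large the input is.

The tolerance $c\theta/D$ also gives a sample bound. Suppose a function has Lipschitz gradient and Hessian, and its stochastic gradients have bounded noise. Then perturbed stochastic gradient descent visits a $\delta$-stable point with high probability, in a number of steps polynomial in the dimension, in $1/\delta$ and in these bounds [13]. A neuron trained in this way on the NLGP thus visits a localised field after polynomially many samples in $D$.

### Receptive fields share one filter and tile the input

At small gain we can compute the limit. Put $\chi_0=\sum_nR(n)$ and $\nu=\sum_nn^2R(n)$, with $|n|$ the distance on the ring. Let $m_*$ be the unique positive solution of

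$$2r_+\chi_0\,s'(\chi_0m_*)-2r_-\,s'(m_*)=\lambda, \tag{2}$$

and define the filter

$$Q(n)=\sqrt{\frac{m_*}{2\ell}}\ \operatorname{sech}\frac{n}{\ell},\qquad \ell=\frac{3\,r_+\nu\,s'(\chi_0m_*)}{2g^2m_*\left[r_-s''(m_*)-r_+\chi_0^3\,s''(\chi_0m_*)\right]} . \tag{3}$$

**Theorem 2.** *Consider the NLGP with $\xi$, $b$, $\lambda$ fixed and (A) satisfied. For every $\eta>0$ there is $g_0>0$ such that the following holds for $g<g_0$, $Dg^2>1/g_0$ and every $K$. Almost surely, the limits of gradient flow on the hinge loss satisfy*

$$\|w_k-\varsigma_k\,Q(\cdot-i_k)\|\le\eta,\qquad |3\ell\ \mathrm{IPR}(w_k)-1|\le\eta\qquad\text{for all }k .$$

*The signs and centres $(\varsigma_k,i_k)$ are independent and uniform on $\{\pm1\}\times\mathbb Z_D$. After thresholding the output, the test error averaged over initialisations is at most $C(\eta^2+1/K+\ell/D)$.*

The trained layer is thus a convolution with $\pm Q$, sampled at $K$ random positions. The probability that some arc of $n$ pixels contains no centre is at most $De^{-nK/D}$, so $2(D/\ell)\log D$ neurons suffice to tile the ring. Since $\ell$ is of order $g^{-2}$, the bound of Theorem 1 has the right order.

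Localisation also improves the prediction. On the Gaussian control, the trained network depends only on $\sum_ix_i$, which is $\mathcal N(0,D\chi)$ or $\mathcal N(0,D)$ according to the class. Its error stays bounded away from zero for all $D$ and $K$.

### The structure persists when neurons interact

The hinge loss decouples the neurons. The squared loss $\frac12\mathbb E(y-\phi)^2$ used in [5] does not. We describe its global minimisers, with the same network and weight decay.

**Theorem 3.** *Fix a data model satisfying (A) and (K) for all large $D$. Take any global minimiser of the regularised squared loss.*

*(a) As $D,K\to\infty$, the fraction of neurons with $\mathrm{IPR}\ge c\theta$ tends to one.*

*(b) For every $\eta>0$ there is $g_0$ such that the following holds for the NLGP with $g<g_0$, as $D\to\infty$ and $K/D\to\infty$. All but a vanishing fraction of the neurons lie within $\eta$ of a translate of $\pm Q$, with $r_\pm$ common to all neurons. Moreover,*

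$$\limsup\ \sum_{i}\Big|\frac1K\sum_kw_{ki}^2-\frac{m_*}D\Big|\le\eta . \tag{4}$$

Equation (4) says that the receptive fields cover the input evenly. Here the tiling is enforced by the loss itself, because uneven coverage increases the variance of the output.

### Pixel kurtosis does not decide localisation, and dimension matters

Two converse statements delimit the mechanism.

**Theorem 4.** *Assume (A), and let $\theta$ be sufficiently small.*

*(a) If $\gamma_+\ge\max(\gamma_-,0)+c_0\theta$ and $D\theta\ge1$, every $0$-stable point has $\mathrm{IPR}\le C/D$.*

*(b) On an $L\times L$ torus with latent covariance $R(n_1)R(n_2)$, every $0$-stable point has $\mathrm{IPR}\le C/L^2$, whatever the signs of $\gamma_\pm$.*

Theorems 1 and 4(a) show that the pixel-kurtosis rule proposed in [7] for a ReLU neuron fails in our setting. In the *Supporting Information* we construct inputs with arbitrarily large positive pixel kurtosis for which every neuron localises. We also construct inputs with negative pixel kurtosis for which no neuron does.

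Part (b) separates one dimension from two. On a long ring, an arbitrarily small gain localises the weights. On images, the gain must exceed a threshold that does not vanish with the image size.

## Discussion

The proofs expose a simple competition. Second-order statistics favour flat weights, and charge a field of width $\ell$ a cost of order $\ell^{-2}$. In $d$ dimensions, the fourth cumulant rewards the same field by an amount of order $\theta\ell^{-d}$. For $d=1$ the reward wins once $\ell$ exceeds a multiple of $1/\theta$, so any more extended field is unstable to a slow modulation of its amplitude. Modulational instability [14] and dimension-dependent thresholds [15] are familiar from non-linear waves. Our contribution is to derive them, with error bounds, from the loss of a neural network. The sign of the reward follows from (K) together with stability under rescaling of the weights.

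Several questions remain open. Our dynamical results concern the hinge loss, and for the squared loss we treat only minimisers. We fix the bias, use weight decay, and take one class to be white. Weight sharing is proved in the limit of small gain. Theorem 1 applies at any gain for which (K) holds, but we have not verified (K) analytically at values such as $g=3$, $\xi=5$ simulated in [5]. Finally, proving localisation in two dimensions above the threshold will require going beyond an expansion around Gaussian pre-activations.

## Methods

### Data models

We allow $x_i=\psi(z_i,\zeta_i)$, where $\zeta$ is an independent white Gaussian field. The function $\psi$ is odd and smooth, has bounded derivatives and unit variance, and satisfies $|\mathbb E z\psi|\ge c_0$. It has strength $\theta$ if, for every $p<\infty$,

$$\|\nabla\psi\|_{L^p}\le C_p,\qquad \|\nabla^k\psi\|_{L^p}\le C_p\theta\quad(k=2,3,4)$$

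under the standard Gaussian measure. For the NLGP with $g\le1$, these derivatives of order $k\ge2$ are $O(g^2(1+|z|))$, so $\theta=g^2$ is allowed. Constants $c,C$ may depend on $\xi,b,\lambda,c_0$ and the $C_p$, but not on $D$, $K$, $\theta$ or $r_\pm$.

The Hermite expansion of $\psi$ gives $c_0^2R(i-j)\le\Sigma_{ij}\le R(i-j)$. Put $T=\chi\,\mathrm{Id}-\Sigma$ and $(\partial u)_i=u_{i+1}-u_i$. Then

$$\langle u,Tu\rangle=\tfrac12\sum_{i,j}\Sigma_{ij}(u_i-u_j)^2,\qquad c\|\partial u\|^2\le\langle u,Tu\rangle\le C\|\partial u\|^2 .$$

The heat equation gives $\mathbb Ef''(\sqrt qN)=2s'(q)$ and $\mathbb Ef''''(\sqrt qN)=4s''(q)$. Direct calculation gives $s'>0$ and

$$p(q):=-\frac{qs''(q)}{s'(q)}=\tfrac32t-\tfrac{b^2}2t(1-t),\qquad t=\frac q{1+q}.$$

Since $b^2<3$, the function $p$ is increasing and $s''<0$.

Let $H(m)$ denote the left side of (2) as a function of $m$. By (A), $H(0)>\lambda$, and $H(\infty)=0$. Since $p$ increases, $mH'(m)<-p(m)H(m)$ for $m>0$. So $H$ decreases wherever it is positive, and $m_*$ is unique.

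### Expansion of the loss in cumulants

Throughout, we write

$$m=\|w\|^2,\qquad I=\|w\|_4^4,\qquad \varepsilon=\|w\|_\infty,\qquad S=w\cdot x,\qquad U=u\cdot x .$$

Fix $B$ and suppose $\|w\|\le B$. Call $u$ *admissible* if $\|u\|\le B$ and $\|u\|_4\le B\|w\|_4$. Let $\kappa(v_1,\dots,v_4)$ be the joint cumulant of the variables $v_a\cdot x$. The following lemma holds in either class, with $\Sigma=\mathrm{Id}$ in class $-$.

**Lemma 5.** *Let $h$ be smooth with bounded derivatives, let $u$ be admissible, and put $q=\langle w,\Sigma w\rangle$. Then*

$$\mathbb E[Uh(S)]=\langle u,\Sigma w\rangle\,\mathbb Eh'(S)+\tfrac16\kappa(u,w,w,w)\,\mathbb Eh'''(S)+O(\theta\varepsilon I), \tag{5}$$

$$\mathbb E[U^2h(S)]=\langle u,\Sigma u\rangle\,\mathbb Eh(S)+\Big(\langle u,\Sigma w\rangle^2+\tfrac12\kappa(u,u,w,w)\Big)\mathbb Eh''(S)+O\big(\theta I(\varepsilon+|\langle u,\Sigma w\rangle|)\big), \tag{6}$$

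$$\mathbb Eh(S)=\mathbb Eh(\sqrt qN)+\tfrac1{24}\kappa(w,w,w,w)\,\mathbb Eh''''(\sqrt qN)+O(\theta\varepsilon I). \tag{7}$$

*Moreover, $|\kappa(v_1,\dots,v_4)|\le C\theta\prod_a\|v_a\|_{p_a}$ whenever $\sum_a1/p_a=1$. If the $v_a$ are admissible, with $\|v_a\|_\infty\le B\varepsilon$ and $\|\partial v_a\|^2\le BI$, then*

$$\kappa(v_1,\dots,v_4)=\kappa_\pm\sum_i\prod_av_a(i)+O(\theta\varepsilon I). \tag{8}$$

*Proof.* We iterate Gaussian integration by parts, following Nourdin and Peccati [16]. Let $X=(z,\zeta)$ have covariance $\mathcal C$, and let $X'$ be an independent copy. For smooth $F,G$ whose derivatives grow polynomially, $\operatorname{Cov}(F,G)=\mathbb E\,\Gamma(F,G)$, where

$$\Gamma(F,G)=\int_0^1\big\langle\mathbb E'\,\nabla F(tX+\sqrt{1-t^2}X'),\ \mathcal C\,\nabla G(X)\big\rangle\,dt .$$

For words $A$ whose letters are vectors, define $\Gamma_v=v\cdot x$ and $\Gamma_{Av}=\Gamma(\Gamma_A,v\cdot x)$. The chain rule gives

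$$\mathbb E[\Gamma_A\,G(S,U)]=\mathbb E\Gamma_A\ \mathbb EG+\mathbb E[\Gamma_{Aw}\,\partial_SG]+\mathbb E[\Gamma_{Au}\,\partial_UG]. \tag{9}$$

Since $\psi$ is odd, words of odd length have mean zero.

By induction, the coefficient of $\prod_av_a(i_a)$ in $\Gamma_{v_1\dots v_n}$ is a finite sum over trees on $\{1,\dots,n\}$. An edge $aa'$ contributes a factor bounded by $R(i_a-i_{a'})$. A vertex of degree $k$ contributes a $k$th derivative of $\psi$ at a standard Gaussian argument. These products are averaged over the interpolation variables with weights at most one.

Every tree with $n\ge3$ has a vertex of degree at least two. Since $R$ is summable, Hölder's inequality gives

$$\|\Gamma_{v_1\dots v_n}\|_{L^2}\le C\theta\prod_a\|v_a\|_{p_a},\qquad 3\le n\le5,\quad\sum_a1/p_a=1 .$$

In particular, words of length four in $u,w$ are $O(\theta I)$. Words of length five that contain a $w$ are $O(\theta\varepsilon I)$.

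Now apply (9) repeatedly, stopping at words of length five. Using $\|U\|_{L^2}\le C$, we get

$$\mathbb E[Uh]=\mathbb E\Gamma_{uw}\,\mathbb Eh'+\mathbb E\Gamma_{uwww}\,\mathbb Eh'''+O(\theta\varepsilon I),$$

$$\mathbb E[U^2h]=\mathbb E\Gamma_{uu}\,\mathbb Eh+\mathbb E\Gamma_{uw}\,\mathbb E[Uh']+\mathbb E(\Gamma_{uuww}+\Gamma_{uwuw}+\Gamma_{uwwu})\,\mathbb Eh''+\mathbb E\Gamma_{uwww}\,\mathbb E[Uh''']+O(\theta\varepsilon I).$$

Here $\mathbb E\Gamma_{uv}=\langle u,\Sigma v\rangle$. The two expansions are exact for $h=S^3$ and $h=S^2$ respectively. This identifies $\mathbb E\Gamma_{uwww}$ as $\frac16\kappa(u,w,w,w)$, and the mean of the sum of three words as $\frac12\kappa(u,u,w,w)$. The first expansion is then (5). Inserting it into the second gives (6).

For (7), put $S_t=\sqrt tS+\sqrt{(1-t)q}\,N$. Equation (5) with $u=w$ gives

$$\frac d{dt}\mathbb Eh(S_t)=\frac t{12}\kappa(w,w,w,w)\,\mathbb Eh''''(S_t)+O(\theta\varepsilon I).$$

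Thus $\mathbb Eh(S_t)=\mathbb Eh(\sqrt qN)+O(\theta I)$. Apply this estimate to $h''''$ and integrate over $t$.

By polarisation, the kernel of $\kappa$ obeys the same tree bound. This gives the stated Hölder estimate, and also

$$\sum_{j,k,l}|\operatorname{cum}(x_0,x_j,x_k,x_l)|\,(1+|j|+|k|+|l|)\le C\theta .$$

Finally, $\|v(\cdot+n)-v\|\le|n|\,\|\partial v\|$. Hölder's inequality with exponents $(2,6,6,6)$ bounds the error in (8) by $C\theta\max_a\|\partial v_a\|\max_a\|v_a\|_6^3\le C\theta\varepsilon I$. ∎

To apply the lemma to $V$, define

$$a=r_+\mathbb E_+f''(S),\qquad \mu=\lambda+r_-\mathbb E_-f''(S)-\chi a,\qquad d_\pm=-r_\pm\mathbb E_\pm f''''(S),$$

$$\mathcal N(\cdot)=\tfrac16\big(d_-\kappa_-(\cdot)-d_+\kappa_+(\cdot)\big),\qquad \beta=\tfrac16(d_-\gamma_--\chi^2d_+\gamma_+).$$

For admissible $u$, the first and second derivatives of $V$ at $w$ are

$$V'[u]=\langle u,(\mu+aT)w\rangle-\mathcal N(u,w,w,w)+O(\theta\varepsilon I), \tag{10}$$

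$$\begin{aligned}V''[u,u]={}&\langle u,(\mu+aT)u\rangle+d_+\langle u,\Sigma w\rangle^2-d_-\langle u,w\rangle^2-3\mathcal N(u,u,w,w)\\&+O\big(\theta I(\varepsilon+|\langle u,w\rangle|+|\langle u,\Sigma w\rangle|)\big).\end{aligned} \tag{11}$$

When (8) applies, $\mathcal N(v_1,\dots,v_4)=\beta\sum_i\prod_av_a(i)+O(\theta\varepsilon I)$.

### Stability analysis of a receptive field

We first note that, under (A), every $\delta$-stable point with $\delta$ small satisfies

$$c\le m\le C . \tag{12}$$

The upper bound follows from $V'[w]\ge\lambda m-4\sup_h|hf'(h)|$. For the lower bound, let $e$ be the constant unit vector. Since $\mathbb E|U^2S|\le C\|u\|^2\|w\|$, we have

$$V''[e,e]\le\lambda-2s'(0)(r_+\chi-r_-)+C\|w\|\le-c_0+C\|w\| .$$

Consequently $I\ge m^2/D\ge c/D$, and $I$ is comparable to the IPR.

**Proposition 6.** *Consider a sequence of problems satisfying (A), with $D\to\infty$ and $D\theta\ge1$. Let $w$ be $\delta$-stable points with $\theta I\to0$ and $\delta=o(\theta I)$.*

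*(i) Under (K), $\liminf I/\theta>0$.*

*(ii) For the NLGP with $\theta=g^2\to0$ and $D\theta\to\infty$, we have $\|w-\varsigma Q(\cdot-i_0)\|\to0$ and $3\ell\,\mathrm{IPR}(w)\to1$. Here $i_0$ and $\varsigma$ are the position and sign of any entry of largest modulus.*

*(iii) Under the kurtosis condition of Theorem 4(a), $I=O(1/D)$.*

*Proof.* Put $q_+=\langle w,\Sigma w\rangle$ and $q_-=m$. By (7),

$$a=2r_+s'(q_+)+o(1),\qquad d_\pm=-4r_\pm s''(q_\pm)+o(1).$$

Hence $a\ge c$, $d_+\ge c$ and $d_-\ge-o(1)$.

*Step 1: stable fields vary slowly.* The span of $1$, $\cos(2\pi j/D)$ and $\sin(2\pi j/D)$ contains a unit vector $u$ orthogonal to both $w$ and $\Sigma w$. It satisfies $\|u\|_\infty^2\le3/D$, so it is admissible, and $\langle u,Tu\rangle\le C/D^2$. Stability and (11) give

$$\mu\ge-C(\theta I+D^{-2}).$$

Taking $u=w$ in (10) gives $\mu m+a\langle w,Tw\rangle=O(\theta I)$. Since $D^{-2}\le C\theta I$, we conclude that

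$$|\mu|+\langle w,Tw\rangle+\|\partial w\|^2\le C\theta I . \tag{13}$$

Summing $|w_{i+1}^2-w_i^2|$ around the ring gives

$$\varepsilon^2\le m/D+2\sqrt m\,\|\partial w\| . \tag{14}$$

Together with $I\le m\varepsilon^2$, these bounds imply $I\le C\theta$ and $\varepsilon^2\le C\theta$. In particular $I^2\le C\theta I\to0$, so $\varepsilon\le I^{1/4}\to0$. Every error $O(\theta\varepsilon I)$ is therefore $o(\theta I)$.

*Step 2: the sign of $\beta$.* By (13), $q_+=\chi m+o(1)$. Taking $u=w$ in (11) then gives

$$d_-\le\chi^2d_++o(1).$$

Since $|\gamma_-|\le C\theta$, condition (K) implies

$$6\beta\ge\chi^2d_+\big(\min(\gamma_-,0)-\gamma_+\big)-o(\theta)\ge c\theta .$$

In the same way, the condition of Theorem 4(a) implies $\beta\le-c\theta$.

*Step 3: an inequality for modulations.* Let $F$ be a real function on the ring with

$$|F|\le2,\qquad |F_{i+1}-F_i|\le\Lambda\le CI,\qquad \sum_iF_iw_i^2=0 .$$

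We claim that

$$2\beta\sum_iF_i^2w_i^4\le C\Lambda^2+o(\theta I). \tag{15}$$

The pointwise products $u=Fw$ and $F^2w$ meet the hypotheses of (8). We have $\langle u,w\rangle=0$, and so

$$\langle u,\Sigma w\rangle^2=\langle u,Tw\rangle^2\le\langle u,Tu\rangle\langle w,Tw\rangle\le C\theta I^2=o(\theta I).$$

Now subtract (10), tested on $F^2w$, from (11). The terms containing $\mu$ cancel. The terms containing $T$ combine by the discrete form of the IMS localisation identity [17], and we obtain

$$V''[Fw,Fw]-V'[F^2w]=\frac a2\sum_{i,j}\Sigma_{ij}(F_i-F_j)^2w_iw_j-2\beta\sum_iF_i^2w_i^4+o(\theta I).$$

The left side is at least $-C\delta$, and the double sum is at most $C\Lambda^2$. This proves (15).

*Step 4: proof of (i).* Let $\hat\rho(\omega)=m^{-1}\sum_jw_j^2e^{\mathrm i\omega j}$ for $\omega\in\frac{2\pi}D\mathbb Z_D$. Parseval's identity reads

$$\sum_\omega|\hat\rho(\omega)|^2=D\cdot\mathrm{IPR}(w).$$

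Fewer than $4D\cdot\mathrm{IPR}(w)$ frequencies can have $|\hat\rho|>\frac12$. So there is a frequency $0\le\omega\le8\pi\,\mathrm{IPR}(w)$ with $|\hat\rho(\omega)|\le\frac12$.

Apply (15) to the real and imaginary parts of $e^{\mathrm i\omega j}-\hat\rho(\omega)$, and add the results. This function has modulus at least $\frac12$ everywhere, so

$$\tfrac12\beta I\le CI^2+o(\theta I).$$

Since $\beta\ge c\theta$, we get $I\ge c\theta$.

*Step 5: proof of (ii).* Condition (K) holds by the *Supporting Information*. Hence $I$ and $\varepsilon^2$ are both of order $\theta$, while $\mu$ and $\|\partial w\|^2$ are $O(\theta^2)$.

Let $W_\theta$ interpolate linearly the values $W_\theta(\theta n)=\varsigma\,\theta^{-1/2}w_{i_0+n}$ for $|n|\le D/2$. These functions are bounded in $H^1$, and $W_\theta(0)=\max|W_\theta|\ge c$. Pass to a subsequence along which $r_\pm$, $m$ and $a$ converge, $\mu/\theta^2\to\tilde\mu$, $\beta/\theta\to\tilde\beta>0$, and $W_\theta\to W\in H^1(\mathbb R)$ locally uniformly.

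For smooth, compactly supported $h$, the vector $u_{i_0+n}=\theta^{1/2}h(\theta n)$ meets the hypotheses of (8). Insert it into (10), divide by $\theta^2$, and use $\Sigma_{0n}-R(n)\to0$. In the limit,

$$-\mathcal A\,W''+\tilde\mu W=\tilde\beta W^3,\qquad \mathcal A=\lim a\nu/2 .$$

Since $W$ and $W'$ vanish at infinity, the first integral is $\mathcal AW'^2=\tilde\mu W^2-\frac12\tilde\beta W^4$. At the maximum, this gives $\tilde\mu=\frac12\tilde\beta W(0)^2$. Uniqueness for the differential equation then yields

$$W(y)=W(0)\operatorname{sech}(y/\tilde\ell),\qquad \tilde\ell^2=\mathcal A/\tilde\mu .$$

It remains to show that no weight is lost at infinity. Fix $n_0\ge1$. Let $G$ equal one within distance $n_0/\theta$ of $i_0$, vanish beyond $2n_0/\theta$, and be linear in between. Put $P=m^{-1}\sum_iG_iw_i^2$.

The sum of $w_i^4$ over the region where $G=1$ is at least $c\theta$. So (15), applied to $F=G-P$, gives

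$$(1-P)^2\le C/n_0^2+o(1).$$

Letting $n_0\to\infty$ shows that $\int W^2=\lim m$ and that the convergence holds in $L^2$. The uniform bound on $W_\theta$ gives convergence in $L^4$ as well.

Since $\mu\to0$, the limit of $m$ solves (2). The relation $m_*=2W(0)^2\tilde\ell$ gives $\tilde\ell=4\mathcal A/(\tilde\beta m_*)$. Finally, (20) below gives

$$\mathcal A=r_+\nu s'(\chi_0m_*),\qquad \tilde\beta=\tfrac83\big[r_-s''(m_*)-r_+\chi_0^3s''(\chi_0m_*)\big].$$

Thus $\tilde\ell/\theta$ is asymptotic to the width (3). The IPR follows from $\int\operatorname{sech}^4=\frac43$. Every subsequence has a further subsequence with these properties, which proves (ii).

*Step 6: proof of (iii).* For the test vector of Step 1, $\mathcal N(u,u,w,w)=O(\theta\|u\|_\infty^2m)=O(\theta/D)$. Hence $\mu\ge-C\theta/D-o(\theta I)$. On the other hand, (10) with $u=w$ gives

$$\mu m\le\beta I+o(\theta I)\le-c\theta I .$$

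Together these give $I\le C/D$. ∎

### Gradient flow and tiling

*Proof of Theorem 1.* Suppose the bound fails. Then there is a sequence of points with $\delta=o(\theta/D)$ and $\mathrm{IPR}/\theta\to0$. Since $\mathrm{IPR}\ge1/D$, we have $D\theta\to\infty$. By (12), $\delta=o(\theta I)$ and $\theta I\to0$. This contradicts Proposition 6(i).

Each neuron follows the gradient flow of $V$, up to a rescaling of time. The function $V$ is coercive. It is also real-analytic, because $|\Phi(u+\mathrm iv)|\le1+|v|e^{v^2/2}$ and $x$ has Gaussian tails. Bounded gradient trajectories of analytic functions converge [18].

The time-one map of the flow is a diffeomorphism. For such a map, the points converging to a fixed point with an expanding direction form a null set [19]. The limit is therefore $0$-stable almost surely.

For the Gaussian control, $V=s(m)-s(q_+)+\lambda m/2$, and the origin is unstable by (A). Any other critical point satisfies

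$$(\lambda+2s'(m))\,w=2s'(q_+)\,\Sigma w,$$

so it is an eigenvector of $\Sigma$. The top eigenvalue $\chi$ is simple, with eigenvector $e$. If $w$ has eigenvalue $\chi'<\chi$, then $V''[e,e]=2s'(q_+)(\chi'-\chi)<0$. So every $0$-stable point is a non-zero multiple of $e$. ∎

We need two standard estimates. For a probability measure $\pi$ on weights, put $\phi_\pi(x)=\int\sigma(w\cdot x+b)\,d\pi(w)$. If $K$ neurons are drawn independently from $\pi$, the resulting network satisfies [20]

$$\mathbb E(\phi-\phi_\pi)^2\le1/K . \tag{16}$$

If $\pi$ is shift-invariant and supported on $\|w\|_1^2\le n$, then $|\partial\phi_\pi/\partial x_i|\le\sqrt n/D$. The Gaussian Poincaré inequality then gives

$$\operatorname{Var}_\pm\phi_\pi\le Cn/D . \tag{17}$$

*Proof of Theorem 2.* The limits are $0$-stable, and $\theta I\le Cg^2$. The two estimates on $w_k$ follow from Proposition 6(ii) by contradiction.

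The limits are independent. Their law is invariant under shifts and under $w\mapsto-w$, because $V$ and the initial law are. Choose $i_k$ uniformly among the entries of largest modulus. Then the pairs $(\varsigma_k,i_k)$ are independent and uniform.

Let $\pi$ be uniform on the translates of $\pm Q$. By (16), the mean square of $\phi-\phi_\pi$ is $O(\eta^2+1/K)$. By (17), $\phi_\pi$ has variance $O(\ell/D)$ in each class. By (7), the difference of its class means approaches $2[s(\chi_0m_*)-s(m_*)]>0$. Chebyshev's inequality gives the bound on the test error. ∎

*Proof of Theorem 4.* Part (a) follows from Proposition 6(iii) by contradiction.

For (b), note that Lemma 5 and (12) do not depend on the dimension. The test vector of Step 1, varying along one axis, now has $\langle u,Tu\rangle\le C/L^2$. For small $\theta$, that step gives $\|\partial w\|^2\le C(\theta I+L^{-2})$, where $\partial$ includes both directions.

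Bound $w_{ij}^4$ by the product of the maxima of $w^2$ over its row and over its column. Applying (14) to each row and column gives

$$I\le\big(m/L+2\sqrt m\,\|\partial w\|\big)^2\le C\theta I+C/L^2 .$$

For small $\theta$, the first term on the right can be absorbed. ∎

### Minimisers of the squared loss

*Proof of Theorem 3.* Put $M_\pm(\pi)=\mathbb E_\pm\phi_\pi$. The regularised loss of $\phi_\pi$ is

$$\mathcal L(\pi)=J(\pi)+\tfrac14\operatorname{Var}_+\phi_\pi+\tfrac14\operatorname{Var}_-\phi_\pi,$$

where

$$J(\pi)=\tfrac14(1-M_+)^2+\tfrac14(1+M_-)^2+\tfrac\lambda2\int\|w\|^2d\pi .$$

By (16), the minimum $\mathcal L^*$ over networks of width $K$ is at most $\mathcal L(\pi)+1/(2K)$ for every $\pi$. Stationarity bounds the norm of every neuron of a minimiser by a constant, as in (12).

*Step 1: reduction to $V$.* The functional $J$ is convex and lower semicontinuous, with tight sublevel sets. It therefore has a minimiser $\pi^*$, whose value we call $J_D$. Set $r_\pm=1\mp M_\pm(\pi^*)$. Since $b<0$ and the inputs are symmetric, $M_\pm\in(-1,0)$, so $r_\pm$ lie in the allowed range.

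The first variation of $J$ at $\pi^*$ is $V$, up to a constant. Hence $\pi^*$ is supported on minimisers of $V$. By convexity, the neurons of a minimiser of the loss satisfy

$$\mathcal L^*\ge J_D+\frac1K\sum_k\big(V(w_k)-\min V\big). \tag{18}$$

*Step 2: $\mathcal L^*-J_D\to0$.* Take the measure $\pi^*$ for a ring of size $D_1$. Each weight vector in its support has an arc of $\lfloor\sqrt{D_1}\rfloor$ sites carrying squared norm $O(D_1^{-1/2})$. Set the weights on that arc to zero, cut the ring there, and place the resulting filter on a ring of size $D\ge D_1$.

On the support of the filter, the latent covariance changes by $O(e^{-c\sqrt{D_1}})$ per entry. By Gaussian interpolation between the two covariances, the class means change by $O(D_1e^{-c\sqrt{D_1}})$.

Average the resulting measure over shifts. We obtain a measure $\pi$ with $J(\pi)\le J_{D_1}+o(1)$ as $D_1\to\infty$, uniformly in $D\ge D_1$. In particular, $J_D$ converges. The weights in the support of $\pi$ have $\|w\|_1^2\le CD_1$, so (17) gives

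$$\mathcal L^*\le J(\pi)+CD_1/D+1/(2K).$$

Let $D,K\to\infty$, and then $D_1\to\infty$. It follows that the average excess in (18) tends to zero.

*Step 3: extended fields have a positive excess.* Let $m_0$ minimise

$$G(m)=r_-s(m)-r_+s(\chi m)+\lambda m/2 .$$

By (A), $c\le m_0\le C$. Since $q_+\le\chi m$, equation (7) gives $V(w)\ge G(m_0)-C\theta I$ for bounded $w$.

Now take a smooth bump of width $n$ and squared norm $m_0$. It has $I\asymp\varepsilon^2\asymp1/n$ and $\|\partial w\|^2=O(n^{-2})$. Equations (7) and (8) give

$$V(w)=G(m_0)-\tfrac14\beta_0I+O(n^{-2}+\theta n^{-3/2}).$$

Here $\beta_0$ is $\beta$ evaluated with $d_-=-4r_-s''(m_0)$ and $d_+=-4r_+s''(\chi m_0)$. The inequality $G''(m_0)\ge0$ says that $d_-\le\chi^2d_+$, so (K) gives $\beta_0\ge c\theta$.

Choosing $n$ to be a large multiple of $1/\theta$ yields $\min V\le G(m_0)-c\theta^2$. Therefore

$$V(w)-\min V\ge c\theta^2-C\theta I . \tag{19}$$

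Step 2 and Markov's inequality now prove (a).

*Step 4: weight sharing.* The second and third derivatives of $V$ are bounded uniformly in $D$, since $\mathbb E|U|^3\le C\|u\|^3$. By Taylor's theorem, a point with excess $\Delta\le1$ is $C\Delta^{1/3}$-stable.

At fixed $g$, all but a vanishing fraction of the neurons have excess tending to zero. By (19), they also have $I\ge c\theta$. Proposition 6(ii), again by contradiction, places them within $\eta$ of translates of $\pm Q$ once $g$ is small.

*Step 5: tiling.* Let $\bar\phi$ be the average of the minimiser $\phi$ over all shifts, and let $\bar\pi$ be the corresponding measure. The data are shift-invariant and the loss is quadratic, so

$$\mathcal L^*=\mathcal L(\bar\pi)+\tfrac12\mathbb E(\phi-\bar\phi)^2 .$$

Since also $\mathcal L^*\le\mathcal L(\bar\pi)+1/(2K)$, we get $\mathbb E_-(\phi-\bar\phi)^2\le2/K$.

Put $k_i=\operatorname{Cov}_-(\phi,x_i^2)$. Its average $\bar k$ over sites equals $\operatorname{Cov}_-(\bar\phi,x_i^2)$. In class $-$, the variables $x_i^2-1$ are orthogonal, with variance $\tau\to2$ as $g\to0$. The inequalities of Bessel and Cauchy–Schwarz give

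$$\sum_i|k_i-\bar k|\le C\sqrt{D/K}\to0 .$$

A Taylor expansion in $w_ix_i$ shows that

$$\operatorname{Cov}_-\big(\sigma(S+b),x_i^2\big)=\tau w_i^2\,\mathbb E_-f''(S)+O(|w_i|^3).$$

For the neurons of Step 4, $\mathbb E_-f''(S)=2s'(m_*)+O(\eta+g)$ and $\sum_i|w_i|^3=O(\eta+g)$. The other neurons are bounded and form a vanishing fraction.

Hence $(k_i)$ differs from $\big(2\tau s'(m_*)\frac1K\sum_kw_{ki}^2\big)$ by $O(\eta+g)+o(1)$ in $\ell^1$. Also $\frac1K\sum_k\|w_k\|^2=m_*+O(\eta)+o(1)$. After decreasing $\eta$ and $g_0$, this proves (4). ∎

## References

1. D. H. Hubel and T. N. Wiesel, *J. Physiol.* **160**, 106 (1962).
2. B. A. Olshausen and D. J. Field, *Nature* **381**, 607 (1996).
3. A. J. Bell and T. J. Sejnowski, *Vision Res.* **37**, 3327 (1997).
4. B. Neyshabur, Towards learning convolutions from scratch, *NeurIPS* (2020).
5. A. Ingrosso and S. Goldt, Data-driven emergence of convolutional structure in neural networks, *PNAS* **119** (2022); arXiv:2202.00565.
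6. M. Harsh, J. Tubiana, S. Cocco and R. Monasson, *J. Phys. A* **53**, 174002 (2020).
7. L. Lufkin, A. Saxe and E. Grant, Nonlinear dynamics of localization in neural receptive fields, *NeurIPS* (2024); arXiv:2501.17284.
8. E. Székely, L. Bardone, F. Gerace and S. Goldt, arXiv:2312.14922.
9. F. Ricci, L. Bardone and S. Goldt, arXiv:2503.23896.
10. F. Ricci, C. Merger and S. Goldt, arXiv:2605.16913.
11. K. Hajjar and L. Chizat, arXiv:2211.08771.
12. J. Maass and J. Fontbona, arXiv:2405.19995.
13. C. Jin, P. Netrapalli, R. Ge, S. M. Kakade and M. I. Jordan, On nonconvex optimization for machine learning, arXiv:1902.04811.
14. T. B. Benjamin and J. E. Feir, *J. Fluid Mech.* **27**, 417 (1967).
15. M. I. Weinstein, Excitation thresholds for nonlinear localized modes on lattices, *Nonlinearity* **12**, 673 (1999).
16. I. Nourdin and G. Peccati, Cumulants on the Wiener space, *J. Funct. Anal.* **258**, 3775 (2010).
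17. H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987).
18. S. Łojasiewicz, Sur les trajectoires du gradient d'une fonction analytique, *Seminari di Geometria*, Bologna (1984).
19. J. D. Lee et al., First-order methods almost always avoid strict saddle points, *Math. Program.* **176**, 311 (2019).
20. A. R. Barron, *IEEE Trans. Inf. Theory* **39**, 930 (1993).

## Supporting Information

### The kurtosis condition at small gain

Suppose $\psi(z)=z+\psi_1(z)$, where the derivatives of $\psi_1$ are $O(\theta)$ in every $L^p$. Expand the cumulant multilinearly. The Gaussian term vanishes. The terms with one factor $\psi_1$ are given by

$$\operatorname{cum}(\psi_1(z_i),z_j,z_k,z_l)=\mathbb E\psi'''\ R(i-j)R(i-k)R(i-l).$$

The tree bound of Lemma 5 also applies with a different function at each vertex, and each tree sums to at most $\chi_0^3$. The remaining terms therefore contribute $O(\theta^2\chi_0^3)$. Uniformly in $D$ and $\xi$,

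$$\kappa_+=\chi_0^3\big(4\,\mathbb E\psi'''+O(\theta^2)\big),\qquad \kappa_-=4\,\mathbb E\psi'''+O(\theta^2),\qquad \chi=\chi_0(1+O(\theta)). \tag{20}$$

For the NLGP, $\mathbb E\psi'''=-g^2+O(g^4)$. At fixed $\xi$, we get $\gamma_+=-4g^2\chi_0+O(g^4)$ and $\gamma_-=-4g^2+O(g^4)$. Since $\chi_0>1$, condition (K) holds at small gain.

### The kurtosis condition at large gain

For every $g>0$, the NLGP has $-2<\kappa_-<0$. The lower bound holds because $\psi^2$ is not constant. For the upper bound, (9) gives $\kappa_-=3\operatorname{Cov}(\psi^2,\Gamma(\psi,\psi))$. The first function increases with $|z|$ and the second decreases, so their covariance is negative.

Fix $g\ge1$, take $D$ large, and let $\varrho=R(1)\to0$. Put $\alpha=\mathbb E\psi'$ and $A=\mathbb E[\psi^2\psi']/\alpha$. To first order in $\varrho$, the only off-site cumulants are the eight with three indices on one site and the fourth on a neighbour. Each equals $3\varrho\alpha^2(A-1)+O(\varrho^2)$. Also $\chi=1+2\varrho\alpha^2+O(\varrho^2)$. Therefore

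$$\gamma_+-\gamma_-=\varrho\alpha^2\big[24(A-1)-4\kappa_-\big]+O(\varrho^2).$$

Put $t=g^2/(1+g^2)\ge\frac12$. A Gaussian integral and the convexity of $\arcsin$ give

$$A=\frac{\arcsin\big(t/(1+t)\big)}{\arcsin t}\le\frac1{1+t}\le\frac23 .$$

The bracket is thus at most $-8-4\kappa_-<0$, and (K) holds for small $\xi$.

### Inputs for which pixel kurtosis gives the wrong prediction

*Positive kurtosis with localisation.* Let $x_i=(\psi(z_i)+\psi_2(\zeta_i))/\sqrt2$, where $\psi$ is the NLGP non-linearity at a fixed small gain. Choose $\psi_2$ odd and smooth, with bounded derivatives, unit variance and excess kurtosis $k>2$ as large as desired.

Cumulants of independent fields add, so the pixel kurtosis is at least $(k-2)/4>0$. By (20), $4\kappa_+\le k-2g^2\chi_0^3$, which is negative for large $\xi$. Hence (K) holds, and Theorem 1 applies for any $\lambda$ satisfying (A).

*Negative kurtosis without localisation.* Let $x_i$ be the normalised version of

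$$z_i-\theta\sin z_i+\zeta_i+k\theta\sin\zeta_i,\qquad 1<k<\chi_0^3 .$$

Applying (20) to each of the two fields gives

$$\kappa_-=\theta e^{-1/2}(1-k)+O(\theta^2),\qquad \kappa_+=\theta e^{-1/2}(\chi_0^3-k)+O(\theta^2).$$

For small $\theta$, the pixel kurtosis is negative while $\gamma_+\ge c\theta$. Under (A), Theorem 4(a) shows that every stable receptive field has $\mathrm{IPR}\le C/D$.
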